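\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rt}{\widetilde{r}}
\newcommand{\seg}[2]{\langle #1,#2\rangle}

\newtheorem*{MainTheorem}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\title[Palindromic switching rook polynomials: a short proof]{A short proof of the characterization of palindromic switching rook polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

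\begin{document}

\begin{abstract}
Navarra, Qureshi and Rinaldo showed that domino-stability is necessary and sufficient for a collection of cells to have a palindromic switching rook polynomial. We give a short, self-contained proof of this theorem. Sufficiency follows by adding or removing one rook at a time, and necessity follows from the transitivity of a relation between rows and columns. The argument also shows that every palindromic switching rook polynomial is $\gamma$-positive.
\end{abstract}

\maketitle

\section*{Introduction}

Rook polynomials, which count placements of non-attacking rooks on a board, go back to Kaplansky and Riordan \cite{KR}. In the variant considered here, the board is a finite collection of cells $\cP$, and rooks cannot attack across missing cells. Two placements are identified when they are related by \emph{switches}, each of which moves two rooks from one diagonal of a rectangle inside $\cP$ to the other. If $\rt_k(\cP)$ is the resulting number of classes of placements of $k$ rooks, and $d$ is the largest possible number of rooks, then
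\[
\rt_{\cP}(t)=\sum_{k=0}^{d}\rt_k(\cP)\,t^k
\]
is the \emph{switching rook polynomial} of $\cP$. It is \emph{palindromic} if $\rt_k(\cP)=\rt_{d-k}(\cP)$ for $0\le k\le d$. Navarra, Qureshi and Rinaldo \cite[Theorem~4.4]{NQR} characterized this symmetry by a condition on the maximal rectangles of $\cP$, which we recall in Definition~\ref{def:stable}. Our purpose is to give a simpler proof of their result.

\begin{MainTheorem}[Theorem~\ref{thm:main}]
A collection of cells has a palindromic switching rook polynomial if and only if it is domino-stable.
\end{MainTheorem}

The theorem extends earlier results on simple thin polyominoes \cite{RR}, parallelogram polyominoes \cite{QRR} and skew shapes \cite{AJ}. Part of its interest is algebraic. For many collections, $\rt_{\cP}(t)$ is the $h$-polynomial of the coordinate ring defined in \cite{Q}, and its symmetry is then tied to the Gorenstein property; see \cite[Section~5]{NQR}. The only proof for arbitrary collections that we know of is the one in \cite{NQR}.

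Call a cell \emph{private} if it lies in only one maximal rectangle. Our proof has three steps.
\begin{enumerate}
\item Domino-stability means that rooks can be placed on private cells so that every row and every column has exactly one.
\item Adding a rook on a private cell is a bijection from the classes that use neither its row nor its column to the classes that use both. Together with (1), this gives palindromicity at once.
\item If $\rt_d(\cP)=1$ and $\rt_{d-1}(\cP)=\rt_1(\cP)$, label the rows and columns by the rooks of a largest placement. Counting shows that the relation ``row $a$ meets column $b$'' is transitive, and this forces these rooks to stand on private cells.
\end{enumerate}

Several ingredients come from \cite{NQR}: the labelling by a reference placement, the switch that moves a rook onto a reference cell, the enlargement of a rectangle used in Lemma~\ref{lem:add}, and the placements of $d-1$ rooks used in step (3). Composing the bijections of step (2) also gives back the bijection of \cite{NQR}. What changes is the amount of verification. We never decompose a placement into paths and cycles, so we do not have to follow a switch through such a decomposition or enlarge rectangles along paths. We need no preliminary proof that the largest placement is unique up to switches, and no separate treatment of squares. In the converse, transitivity replaces both the geometric construction of an obstruction and the case analysis of how domino-stability can fail. No result from the literature is used in the proofs.

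Deducing symmetry from independent two-way choices is a familiar idea, going back at least to Foata and Strehl \cite{FS}. The closest instances we know are due to Thawinrak \cite{T} and Zhong \cite{Z}. They prove $\gamma$-positivity for the polynomial that counts matchable pairs of subsets of a preorder, with $\gamma$-coefficients counting the disjoint pairs. Identity \eqref{eq:cancel} below is the analogue for switching classes. It needs its own proof, since a class is not determined by the rows and columns it uses (Example~\ref{ex:frame}).

Section~\ref{sec:prelim} fixes the terminology. Steps (1), (2) and (3) occupy Sections~\ref{sec:stable}, \ref{sec:suff} and \ref{sec:nec}, respectively. Section~\ref{sec:gamma}, which is not needed for the theorem, derives $\gamma$-positivity.

\section{Collections of cells and rook configurations}\label{sec:prelim}

\subsection{Cells, lines and rectangles}
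We identify a unit cell of the plane with its lower left corner, so that a \emph{collection of cells} is a finite non-empty set $\cP\subseteq\ZZ^2$. For integers $u,v$, in either order, $\seg{u}{v}$ denotes the interval of integers between them, endpoints included. A \emph{rectangle} is a product of two such intervals. A \emph{maximal rectangle} of $\cP$ is one that is maximal under inclusion among the rectangles contained in $\cP$.

A \emph{row} of $\cP$ is a maximal subset of $\cP$ of the form $X\times\{y\}$, with $X$ an interval. \emph{Columns} are defined symmetrically. Rows and columns are called \emph{lines}; a row and a column count as different lines even if they consist of the same single cell. Each cell lies in exactly one row and one column, and a row meets a column in at most one cell.

\subsection{Switches}
A \emph{configuration} is a set $\cF\subseteq\cP$, whose elements are called \emph{rooks}, with at most one rook in each line. It \emph{occupies} the lines that it meets, and it is \emph{full} if it occupies every line. The largest size of a configuration is denoted by $r(\cP)$.

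Suppose that $(x,y)$ and $(x',y')$ are distinct rooks of $\cF$ and that $\seg{x}{x'}\times\seg{y}{y'}\subseteq\cP$. The \emph{switch} in this rectangle replaces them by $(x',y)$ and $(x,y')$. Each side of the rectangle lies in a line, so the result is again a configuration, and \emph{it occupies the same lines as $\cF$}. Switches generate an equivalence relation $\sim$, and $\rt_k(\cP)$ is the number of its classes of $k$-rook configurations. In particular, $\rt_0(\cP)=1$ and $\rt_1(\cP)=|\cP|$.

Given a full configuration $\cT=\{T_1,\dots,T_d\}$, we write $H_a$ and $V_a$ for the row and the column of $T_a$, where $a\in[d]=\{1,\dots,d\}$. These are all the lines of $\cP$, so $d=r(\cP)$. The \emph{type} of a configuration is the pair $(I,J)$ of subsets of $[d]$ that index its occupied rows and its occupied columns. Equivalent configurations have the same type. Writing $n(I,J)$ for the number of classes of type $(I,J)$, we get
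\begin{equation}\label{eq:types}
\rt_k(\cP)=\sum_{|I|=|J|=k}n(I,J).
\end{equation}

\section{Domino-stable collections and private cells}\label{sec:stable}

For a maximal rectangle $\cB$ of $\cP$, let $\overline{\cB}$ be the set of its cells that lie in no other maximal rectangle. A cell is \emph{private} if it belongs to some $\overline{\cB}$.

\begin{Lemma}\label{lem:private}
Let $C\in\cP$ have row $X\times\{y\}$ and column $\{x\}\times Y$. For a maximal rectangle $\cB$, the following are equivalent:
\[
\text{\rm(a) } C\in\overline{\cB};\qquad
\text{\rm(b) } \cB \text{ contains the row and the column of } C;\qquad
\text{\rm(c) } \cB=X\times Y.
\]
Moreover, $C$ is private if and only if $X\times Y\subseteq\cP$.
\end{Lemma}

\begin{proof}
The row and the column of $C$ each extend to a maximal rectangle, so (a) implies (b). Every rectangle in $\cP$ that contains $C$ lies in $X\times Y$. This shows that (b) implies (c) and that (c) implies (a). It also shows that $X\times Y$ is a maximal rectangle whenever it is contained in $\cP$, which gives the last assertion.
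\end{proof}

A line of $\cP$ contained in $\cB$ crosses $\cB$ from side to side. Hence every row contained in $\cB$ meets every column contained in $\cB$, and by (b) these intersections are precisely the cells of $\overline{\cB}$. A non-empty $\overline{\cB}$ is therefore a grid, and closing its gaps produces a rectangle $\mathrm{G}(\overline{\cB})$, called its \emph{gluing}. The height and the width of $\mathrm{G}(\overline{\cB})$ are the numbers of rows and of columns of $\cP$ contained in $\cB$.

\begin{Definition}[{\cite[Definition~2.3]{NQR}}]\label{def:stable}
The collection $\cP$ is \emph{domino-stable} if each maximal rectangle $\cB$ satisfies the following conditions.
\begin{enumerate}
\item[(D1)] If $\overline{\cB}\neq\emptyset$, then $\mathrm{G}(\overline{\cB})$ is a square.
\item[(D2)] If $\overline{\cB}=\emptyset$ and $C\in\cB$, then there are unique maximal rectangles $\cB'$ and $\cB''$ such that $\overline{\cB'}$ meets the row of $C$ and $\overline{\cB''}$ meets the column of $C$; moreover, $\cB$, $\cB'$ and $\cB''$ are distinct.
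\end{enumerate}
\end{Definition}

From here on we use this property only in the following form.

\begin{Proposition}\label{prop:full}
A collection of cells is domino-stable if and only if it has a full configuration consisting of private cells.
\end{Proposition}

\begin{proof}
Let $\Gamma$ be the bipartite graph whose vertices are the rows and the columns of $\cP$, and in which each private cell is an edge joining its row to its column. A full configuration of private cells is a perfect matching of $\Gamma$.

As seen above, each non-empty $\overline{\cB}$ is the edge set of a complete bipartite graph $\Gamma_{\cB}$ on the lines contained in $\cB$. These graphs are vertex-disjoint, because a line contained in $\cB$ cannot meet $\overline{\cB'}$ for $\cB'\neq\cB$. So $\Gamma$ has a perfect matching if and only if it has no isolated vertex and the two sides of each $\Gamma_{\cB}$ have the same size. The second condition is (D1). We check that the first is equivalent to (D2).

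Assume (D2), let $L$ be a line, and choose a maximal rectangle $\cB\supseteq L$. If $\overline{\cB}\neq\emptyset$, then $L$ is a vertex of $\Gamma_{\cB}$. Otherwise (D2), applied to any cell of $L$, gives a private cell in $L$. In both cases $L$ is not isolated.

Conversely, assume that no vertex is isolated, and let $C\in\cB$ with $\overline{\cB}=\emptyset$. The row of $C$ is a vertex of a unique $\Gamma_{\cB'}$ and its column is a vertex of a unique $\Gamma_{\cB''}$. Since $\overline{\cB}=\emptyset$, both $\cB'$ and $\cB''$ differ from $\cB$. If $\cB'=\cB''$, then $C\in\overline{\cB'}$ by Lemma~\ref{lem:private}, which contradicts $C\in\cB$.
\end{proof}

\section{From domino-stability to palindromicity}\label{sec:suff}

The next lemma concerns a single cell and holds in every collection of cells.

\begin{Lemma}\label{lem:add}
Let $T$ be a private cell with row $H$ and column $V$. Adding the rook $T$ induces a bijection from the classes of configurations that occupy neither $H$ nor $V$ to the classes of configurations that occupy both.
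\end{Lemma}

\begin{proof}
The map is well defined, since a switch remains a switch after $T$ is added. To construct its inverse, choose coordinates with $T=(0,0)$, $H=X\times\{0\}$ and $V=\{0\}\times Y$. By Lemma~\ref{lem:private}, $X\times Y\subseteq\cP$.

Let $\cF$ occupy $H$ and $V$. If $T\in\cF$, put $\cF^*=\cF$. Otherwise $\cF$ has two rooks $(x,0)\in H$ and $(0,y)\in V$. They span a rectangle inside $X\times Y$, and we let $\cF^*$ be the result of switching them to $T$ and $(x,y)$. In both cases set $\cF^-=\cF^*\setminus\{T\}$. Then $\cF^-$ occupies neither $H$ nor $V$, and $\cF^-\cup\{T\}\sim\cF$. Also, adding $T$ to a configuration and then applying $\cF\mapsto\cF^-$ returns the original configuration. Thus $\cF\mapsto\cF^-$ induces the inverse map, provided that it respects $\sim$.

It remains to show that $\cF^-\sim\cG^-$ when $\cG$ is obtained from $\cF$ by one switch, say in the rectangle $\cQ$.

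\smallskip
\emph{Case 1: no corner of $\cQ$ lies in $H\cup V$.} Then $\cF$ and $\cG$ have the same rooks in $H\cup V$, and the switch in $\cQ$ takes $\cF^-$ to $\cG^-$.

\smallskip
\emph{Case 2: $T$ is a corner of $\cQ$.} We may assume that $T\in\cF$. The two corners adjacent to $T$ are the rooks of $\cG$ in $H$ and $V$, so $\cG^*=\cF=\cF^*$ and $\cG^-=\cF^-$.

\smallskip
\emph{Case 3: a corner of $\cQ$ lies in $H\cup V$, but $T$ is not a corner.} By symmetry, assume that a corner lies in $H$. Then the switch replaces $(x,0),(x',z)$ by $(x',0),(x,z)$, where $x,x'\in X\setminus\{0\}$. No corner lies in $V$, so $\cF$ and $\cG$ have the same rook $(0,y)$ in $V$, and $y\neq0$ because $H$ has another rook. Hence $\cG^-$ is obtained from $\cF^-$ by replacing $(x,y),(x',z)$ by $(x',y),(x,z)$. This is a switch, because $\seg{y}{z}\subseteq\seg{y}{0}\cup\seg{0}{z}$ gives
\[
\seg{x}{x'}\times\seg{y}{z}\subseteq(X\times Y)\cup\cQ\subseteq\cP.\qedhere
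\]
\end{proof}

\begin{Proposition}\label{prop:suff}
The switching rook polynomial of a domino-stable collection of cells is palindromic.
\end{Proposition}

\begin{proof}
By Proposition~\ref{prop:full}, we may define types using a full configuration $\{T_1,\dots,T_d\}$ of private cells. Lemma~\ref{lem:add}, applied to $T_a$, gives $n(I\cup\{a\},J\cup\{a\})=n(I,J)$ whenever $a\notin I\cup J$. Removing the common elements of $I$ and $J$ one at a time, we obtain
\begin{equation}\label{eq:cancel}
n(I,J)=n(I\setminus J,\;J\setminus I)\qquad\text{for all } I,J\subseteq[d].
\end{equation}
The involution $(I,J)\mapsto([d]\setminus J,\,[d]\setminus I)$ changes neither $I\setminus J$ nor $J\setminus I$, and it sends pairs of $k$-sets to pairs of $(d-k)$-sets. By \eqref{eq:types}, $\rt_k(\cP)=\rt_{d-k}(\cP)$.
\end{proof}

\section{The converse and the main theorem}\label{sec:nec}

\begin{Proposition}\label{prop:nec}
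Let $d=r(\cP)$ and suppose that $\rt_d(\cP)=1$. Then $\rt_1(\cP)\le\rt_{d-1}(\cP)$, and if equality holds then $\cP$ is domino-stable.
\end{Proposition}

\begin{proof}
Let $\cT=\{T_1,\dots,T_d\}$ be a $d$-rook configuration. We first note that $\cT$ is full. If a line $L$ were unoccupied, we could put a rook on a cell of $L$ and remove the rook attacking it, if there is one. The new configuration has at least $d$ rooks, hence exactly $d$. It occupies $L$, so it is not equivalent to $\cT$, contrary to $\rt_d(\cP)=1$.

Write $a\to b$ if $H_a$ meets $V_b$, and let $C_{ab}$ be their common cell. This relation is reflexive. Consider the sets
\[
E=\{(a,b):a\to b\},\qquad
E'=\bigl\{(a,b):n([d]\setminus\{b\},\,[d]\setminus\{a\})>0\bigr\}.
\]
Then $|E|=|\cP|=\rt_1(\cP)$, and $|E'|\le\rt_{d-1}(\cP)$ by \eqref{eq:types}.

Let $a_0\to\cdots\to a_m$, where $m\ge0$ and the indices are distinct. Remove $T_{a_0},\dots,T_{a_m}$ from $\cT$ and add $C_{a_0a_1},\dots,C_{a_{m-1}a_m}$. The result is a configuration that occupies every line except $H_{a_m}$ and $V_{a_0}$, so $(a_0,a_m)\in E'$. The cases $m=0,1$ give $E\subseteq E'$, which proves the inequality. If equality holds, then $E=E'$, and the case $m=2$ shows that $a\to b\to c$ implies $a\to c$. (If $a,b,c$ are not distinct, this implication is trivial.)

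Transitivity makes every $T_b$ private. Indeed, choose coordinates with $T_b=(0,0)$, $H_b=X\times\{0\}$ and $V_b=\{0\}\times Y$, and let $(x,y)\in X\times Y$. Let $H_a$ be the row through $(0,y)$ and $V_c$ the column through $(x,0)$. Then $a\to b\to c$, so $H_a$ meets $V_c$. Their common cell can only be $(x,y)$. Thus $X\times Y\subseteq\cP$, and $T_b$ is private by Lemma~\ref{lem:private}. Proposition~\ref{prop:full} now shows that $\cP$ is domino-stable.
\end{proof}

\begin{Theorem}\label{thm:main}
A collection of cells $\cP$ has a palindromic switching rook polynomial if and only if it is domino-stable.
\end{Theorem}

\begin{proof}
Sufficiency is Proposition~\ref{prop:suff}. If $\rt_{\cP}(t)$ is palindromic of degree $d$, then $\rt_d(\cP)=\rt_0(\cP)=1$ and $\rt_{d-1}(\cP)=\rt_1(\cP)$, so Proposition~\ref{prop:nec} applies.
\end{proof}

The two propositions also give the numerical criterion of \cite[Corollary~4.5]{NQR}: when $\rt_d(\cP)=1$, the single equality $\rt_1(\cP)=\rt_{d-1}(\cP)$ is equivalent to palindromicity. Hatasa \cite{H} proved a criterion of the same form for edge rings of bipartite graphs.

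\section{A consequence and an example}\label{sec:gamma}

A palindromic polynomial of degree $d$ is \emph{$\gamma$-positive} if it is a non-negative linear combination of the polynomials $t^j(1+t)^{d-2j}$. This implies that its coefficients are unimodal. For skew shapes, the $\gamma$-positivity asserted below is due to Alexandersson and Jal \cite{AJ}.

\begin{Corollary}\label{cor:gamma}
Every palindromic switching rook polynomial is $\gamma$-positive. More precisely, let $\cP$ be domino-stable, and define types using a full configuration of $d$ private cells. Then
\[
\rt_{\cP}(t)=\sum_{j=0}^{\lfloor d/2\rfloor}\gamma_j\,t^j(1+t)^{d-2j},
\]
where $\gamma_j$ is the number of classes of $j$-rook configurations whose type $(I,J)$ satisfies $I\cap J=\emptyset$.
\end{Corollary}

\begin{proof}
Each pair of subsets of $[d]$ of equal size can be written uniquely as $(I\cup K,J\cup K)$, with $I,J,K$ pairwise disjoint and $|I|=|J|$. Fix $I$ and $J$, of size $j$, and sum over $K$. By \eqref{eq:types} and \eqref{eq:cancel}, the contribution to $\rt_{\cP}(t)$ is $n(I,J)\,t^j(1+t)^{d-2j}$. This proves the formula, and the first assertion follows from Theorem~\ref{thm:main}.
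\end{proof}

\begin{Example}\label{ex:frame}
Let $\cP$ be a $3\times3$ square with its central cell removed. The four middle cells of the sides are private and form a full configuration. The configurations with $I\cap J=\emptyset$ are those that use only corner cells, and no switch is possible in $\cP$. Hence
\[
\rt_{\cP}(t)=(1+t)^4+4t(1+t)^2+2t^2=1+8t+16t^2+8t^3+t^4.
\]
The term $2t^2$ comes from the two pairs of opposite corners, which have the same type but are not equivalent.
\end{Example}

\begin{thebibliography}{99}

\bibitem{AJ} P.~Alexandersson and A.~Jal, \emph{Rook matroids and log-concavity of $P$-Eulerian polynomials}, arXiv:2410.00127.

\bibitem{FS} D.~Foata and V.~Strehl, \emph{Rearrangements of the symmetric group and enumerative properties of the tangent and secant numbers}, Math. Z. \textbf{137} (1974), 257--264.

\bibitem{H} Y.~Hatasa, \emph{A palindromicity criterion for the $h$-polynomials of bipartite edge rings}, arXiv:2605.26865.

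\bibitem{KR} I.~Kaplansky and J.~Riordan, \emph{The problem of the rooks and its applications}, Duke Math. J. \textbf{13} (1946), 259--268.

\bibitem{NQR} F.~Navarra, A.~A.~Qureshi and G.~Rinaldo, \emph{Palindromic switching rook polynomials and domino-stable collections of cells}, arXiv:2511.13982.

\bibitem{Q} A.~A.~Qureshi, \emph{Ideals generated by $2$-minors, collections of cells and stack polyominoes}, J. Algebra \textbf{357} (2012), 279--303.

\bibitem{QRR} A.~A.~Qureshi, G.~Rinaldo and F.~Romeo, \emph{Hilbert series of parallelogram polyominoes}, Res. Math. Sci. \textbf{9} (2022), Paper No.~28.

\bibitem{RR} G.~Rinaldo and F.~Romeo, \emph{Hilbert series of simple thin polyominoes}, J. Algebraic Combin. \textbf{54} (2021), 607--624.

\bibitem{T} W.~Thawinrak, \emph{On support enumerators of polymatroids}, arXiv:2611.35499.

\bibitem{Z} Y.~Zhong, \emph{Gamma-positivity of support enumerators of preorders}, arXiv:2611.16858.

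\end{thebibliography}

\end{document}
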